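# On the Redundancy of Generalized Pattern Processes

Claude

*Autonomous unpublished manuscript*

### Abstract

The pattern of a string records only which of its symbols are equal. We determine how much more can be recorded without losing universal compressibility over an infinite alphabet. Every notion of pattern that can be decoded online comes from a permutation group of the alphabet. For i.i.d. and hidden Markov sources, we show that the per-symbol minimax redundancy vanishes exactly when this group is hierarchical, that is, when it describes a taxonomy of bounded depth. The average and worst-case redundancies then have exact order $n^{d/(d+2)}$ or $n/(\log\cdots\log n)^{2/d}$, for an integer $d$. For every group, the worst-case redundancy has the order of the logarithm of the number of orbits of lattice points in a ball of radius $\sqrt n$. We also characterize the families of undirected graphs on which ordinary patterns of Markov chains can be universally compressed.

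## 1 Introduction

Over an infinite alphabet there is no universal code, even for i.i.d. sources [9]. Orlitsky, Santhanam and Zhang [12] showed that the difficulty disappears if one encodes only the *pattern*, in which each symbol is replaced by the rank of its first appearance. Gemelos and Weissman [8], and independently Orlitsky et al. [11], showed that little is lost in this way. A discrete stationary ergodic process with finite marginal entropy has the same entropy rate as its pattern.

The pattern discards every relation among the symbols except equality. Often one would like to keep more.

**Example 1** *A reader of an unknown language may notice when two words share a stem. The string*

$$\text{walk, talk, walked, walk, talks}$$

*has pattern $1,2,3,1,4$, but this reader would record $1.1,\ 2.1,\ 1.2,\ 1.1,\ 2.2$.*

**Example 2** *If the symbols are numbers, one may keep their relative order. The string $7,2,7,9$ is then recorded as $2,1,2,3$.*

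Both records lie between the string and its pattern, so by [8, Theorem 3] both have the entropy rate of the process. Their redundancies, however, are different. We will see that for i.i.d. sources the first has redundancy of order $n/\log^2 n$, and the second of order $n$. Thus stems can be kept at a vanishing cost per symbol, and order cannot. The question we address is which relations can be kept, and at what cost.

Earlier work concerns the ordinary pattern. Its i.i.d. redundancy was placed between orders $n^{1/3}$ and $n^{1/2}$ in [12], studied further in [13], and shown to be $n^{1/3}$ up to logarithmic factors in [1, 2]. Dhulipala and Orlitsky [7] considered sources with memory, and proved sublinear bounds for hidden Markov sources. We borrow Poisson sampling and quadratically spaced intensities from [1, 2, 13], and the idea of tilting from [16].

On the algebraic side, Braunfeld [5] classified the subexponential growth rates of the number of orbits of a group on $n$-sets, and found a similar ladder of iterated logarithms. His result is the closest analogue of ours, and we use the same structure theory [3, 4, 10]. Those growth rates do not determine the redundancy. For instance, the ordinary pattern and Example 2 both have a single orbit on $n$-sets.

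In this work we answer the question for all permutation groups of the alphabet. The only sublinear orders of redundancy are

$$n^{1/3},\ n^{2/4},\ n^{3/5},\ \ldots;\qquad \frac{n}{(\log n)^{2}},\ \frac{n}{\log n},\ \frac{n}{(\log n)^{2/3}},\ \ldots;\qquad \frac{n}{(\log\log n)^{2}},\ \ldots$$

and we identify the groups that attain each. The ordinary pattern gives the first entry.

Section 2 defines generalized patterns and hierarchical groups. Section 3 finds the redundancy of hierarchical groups, and Section 4 shows that every other group has at least linear redundancy. Section 5 gives one formula valid for all groups. Section 6 treats Markov chains, and Section 7 concludes.

## 2 Generalized Patterns

Let $\mathcal A$ be a countable alphabet. A notion of pattern is an equivalence relation $\sim$ on strings of each length. We ask for three properties.

- **(P1)** Equivalent strings have the same ordinary pattern.
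- **(P2)** If $x^n\sim y^n$, then $x_{i_1}\cdots x_{i_k}\sim y_{i_1}\cdots y_{i_k}$ for all indices $i_1,\ldots,i_k\le n$.
- **(P3)** If $x^n\sim y^n$, then for each $x\in\mathcal A$ there is $y\in\mathcal A$ with $x^nx\sim y^ny$.

Property (P3) says that a decoder can output a string equivalent to the input one symbol at a time, without revising its past output.

**Proposition 1** *A relation satisfies (P1)–(P3) if and only if its classes are the orbits of a permutation group $G$ of $\mathcal A$ acting symbol by symbol. The group can be taken closed under pointwise convergence in the full symmetric group.*

The proof is standard and is given in Appendix A, where we also explain how the results carry over to uncountable alphabets. From now on all groups are closed. The orbit $Z^n$ of $X^n$ is its *$G$-pattern*. The full symmetric group $S_\infty$ gives the ordinary pattern.

A *$q$-state source* consists of a homogeneous Markov chain $\{S_i\}$ on $[q]=\{1,\ldots,q\}$, with any initial law, and distributions $p_1,\ldots,p_q$ on $\mathcal A$. Given the states, the symbols $X_i\sim p_{S_i}$ are independent. The case $q=1$ is the i.i.d. case. The average and worst-case redundancies are

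$$\bar R_n(G,q)=\inf_Q\sup_P D(P\|Q),\qquad \hat R_n(G,q)=\inf_Q\sup_{P,z}\log\frac{P(z)}{Q(z)},$$

where $P$ ranges over the laws of $Z^n$ under $q$-state sources. We use the standard relations

$$I(\Theta;Z^n)\le \bar R_n\le\hat R_n=\log\sum_z\sup_P P(z),\tag{1}$$

in which $\Theta$ is any randomly chosen source and the equality is Shtarkov's [14].

Logarithms are natural, $\log^{(k)}$ and $\exp^{(k)}$ are $k$-fold iterates, and $\mathbb N=\{0,1,\ldots\}$. The positive constants $c,C$ may depend on $G$ and $q$, and may change from line to line. We write $\asymp$ for equality up to constant factors for all large $n$.

The *profile* of $X^n$ is the $G$-orbit of its vector of symbol counts. Given its counts, an i.i.d. string is a uniformly random arrangement, so the law of the pattern given the profile does not depend on the source. Hence

$$\hat R_n(G,1)=\log\sum_{\text{profiles }\phi}\ \sup_P P(\phi).\tag{2}$$

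**Definition 1** *A permutation group is* hierarchical of type $(r,s)$ *if, up to renaming the symbols, it is built by finitely many applications of the following rules.*

- **(H1)** *The trivial group on $s\ge1$ symbols has type $(0,s)$.*
- **(H2)** *If $G_1,G_2$ have types $(r_1,s_1),(r_2,s_2)$, let $G_1\times G_2$ act on the disjoint union of their alphabets. Its type is $(0,s_1+s_2)$ if $r_1=r_2=0$, and otherwise the lexicographically larger of the two types.*
- **(H3)** *If $H$ has type $(r,s)$, then $H\wr S_\infty$ has type $(r+1,s)$. This group acts on infinitely many copies of the alphabet of $H$, permuting the copies and applying a separate element of $H$ inside each.*
- **(H4)** *A group with a finite-index subgroup of type $(r,s)$ has type $(r,s)$.*

Informally, $r$ is the depth of a taxonomy of unnamed categories, and $s$ is the largest size of a finite cell at that depth. Type $(0,s)$ means that the alphabet has $s$ symbols. The ordinary pattern has type $(1,1)$, and Example 1 has type $(2,1)$.

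Let $G^{[q]}$ denote $G$ acting on the first coordinate of $\mathcal A\times[q]$. If $G$ has type $(r,s)$, the same construction shows that $G^{[q]}$ has type $(r,qs)$.

## 3 The Hierarchical Case

Define

$$\rho_{1,s}(n)=n^{s/(s+2)},\qquad \rho_{r,s}(n)=\frac{n}{(\log^{(r-1)}n)^{2/s}}\quad(r\ge2).$$

**Theorem 1** *If $G$ is hierarchical of type $(r,s)$ with $r\ge1$, then for every $q\ge1$*

$$\bar R_n(G,q)\asymp\hat R_n(G,q)\asymp\rho_{r,qs}(n).$$

In particular, the type does not depend on how $G$ is constructed.

### A The Upper Bound

Counting profiles is too wasteful, because counts near $\lambda$ that differ by less than $\sqrt\lambda$ carry almost the same information about the source. We will count orbits of coarser *labels*. The next lemma produces such labels with no approximation error.

**Lemma 1** *There is a countable set $\mathcal V$ of labels $v$, each with a size $|v|$ and a distribution $Q_v$ on $\mathbb N$, with the following properties.*

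*(i) One label, called $0$, has size $0$ and $Q_0=\delta_0$. All others have size at least $1$, and at most $C\sqrt u$ of them have size at most $u$. Every positive square occurs as a size.*

*(ii) For each $\lambda\ge0$ there is a pair $(N,V)$ such that $N\sim\mathrm{Poi}(\lambda)$, the law of $N$ given $V=v$ is $Q_v$, and $\mathbb E|V|\le C\lambda$.*

*Proof of Lemma 1:*
The labels are $0$, the integers $\ell\ge1$ with size $2^\ell$, and the triples $(j,\pm,\ell)$, $j\ge1$, $\ell\ge0$, with size $j^22^\ell$. For $u\ge1$, the number of nonzero labels of size at most $u$ is at most

$$\log_2u+2\sum_{\ell\ge0}\sqrt{u2^{-\ell}}\le C\sqrt u.$$

If $\lambda<1$, take $V=N$, so that $Q_\ell=\delta_\ell$. Then $\mathbb E|V|=e^\lambda-e^{-\lambda}\le3\lambda$.

If $\lambda\ge1$, put

$$j=\lfloor\sqrt\lambda\rfloor,\quad a=j^2,\quad b=(j+1)^2,\quad \theta_+=\log\frac\lambda a,\quad\theta_-=\log\frac b\lambda .$$

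Let $\sigma=+$ if $N\ge a$, and $\sigma=-$ otherwise. Given $N$, draw $L\sim\mathrm{Poi}(\theta_\sigma|N-a|)$, and set $V=(j,\sigma,L)$. With $0^0=1$,

$$\Pr\{N=k,L=\ell\}=\begin{cases}\left[e^{-\lambda}\left(\frac\lambda a\right)^a\frac{\theta_+^\ell}{\ell!}\right]\dfrac{a^k(k-a)^\ell}{k!}&k\ge a,\\[3mm] \left[e^{-\lambda}\left(\frac\lambda b\right)^a\frac{\theta_-^\ell}{\ell!}\right]\dfrac{b^k(a-k)^\ell}{k!}&k<a.\end{cases}$$

The bracketed factors do not involve $k$. Hence the law of $N$ given $V$ depends on $V$ alone, and this defines $Q_v$.

Both $\theta_+$ and $\theta_-$ lie in $[0,\eta]$, where $\eta=2/j\le2$. Also $\lambda-a\le3j$, $\lambda\le4j^2$, and $\mathbb Ee^{\pm\eta(N-\lambda)}\le e^{2\lambda\eta^2}$. Therefore

$$\mathbb E\,2^L\le\mathbb E\,e^{\eta|N-a|}\le 2e^{6}e^{32},$$

and $\mathbb E|V|=j^2\,\mathbb E\,2^L\le C\lambda$. □

For $0<t\le1$ and a labeling $\mathbf v:\mathcal A\to\mathcal V$ with finitely many nonzero entries, define

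$$w(\mathbf v)=\prod_{x\in\mathcal A}\frac1{1+t|v_x|},\qquad W_G(t)=\sum_o w(o).$$

The sum is over the $G$-orbits $o$ of such labelings, and $w$ is constant on each orbit.

**Lemma 2** *For every $G$, $q$, $n\ge2$ and $0<t\le1$,*

$$\hat R_n(G,q)\le Ctn+\log W_{G^{[q]}}(t)+C\log n.$$

*Proof of Lemma 2:*
First let $q=1$. Given a source $p$, take independent pairs $(N_x,V_x)$ from Lemma 1 with $\lambda=np(x)$. Since $\sum_x\mathbb E|V_x|\le Cn$, the labeling $\mathbf V$ has finite support w.p. 1, and

$$\mathbb E\frac1{w(\mathbf V)}=\prod_x(1+t\,\mathbb E|V_x|)\le e^{Ctn}.$$

Thus $\Pr\{\mathbf V\in o\}\le e^{Ctn}w(o)$ for every orbit $o$.

Given $\mathbf V=\mathbf v$, the counts are independent with laws $Q_{v_x}$. The conditional law $K(\cdot|o)$ of their orbit $\Phi$ therefore depends only on the orbit $o$ of $\mathbf v$, and not on $p$. Hence

$$\sum_\phi\sup_p\Pr\{\Phi=\phi\}\le e^{Ctn}\sum_\phi\sum_o w(o)K(\phi|o)=e^{Ctn}W_G(t).$$

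The event $\sum_xN_x=n$ has probability at least $1/(e\sqrt n)$. Conditioned on it, $\Phi$ is distributed as the profile of $X^n$. By (2), this proves the case $q=1$.

For general $q$ it suffices to show

$$\hat R_n(G,q)\le\hat R_n(G^{[q]},1)+C\log n.\tag{3}$$

For a state sequence $u^n$ let $T(u^n)=\sum_z\sup_{p_1,\ldots,p_q}P(z|u^n)$. This depends only on the empirical distribution $\pi$ of $u^n$. Under the i.i.d. source $\tilde p(x,j)=\pi(j)p_j(x)$, the $G^{[q]}$-pattern $(z,u^n)$ has probability $\pi^n(u^n)P(z|u^n)$. The sequences with empirical distribution $\pi$ have total $\pi^n$-probability at least $(n+1)^{-q}$. So (1) gives

$$T(u^n)\le(n+1)^q\exp\hat R_n(G^{[q]},1).$$

The probability of $u^n$ under a Markov chain depends only on its first state and its transition counts. Hence $\sum_{u^n}\sup_PP(u^n)\le q(n+1)^{q^2}$. Now (3) follows from

$$\sum_z\sup_PP(z)\le\sum_{u^n}T(u^n)\sup_PP(u^n).\qquad\square$$

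**Lemma 3** *If $G$ has type $(r,s)$, then $W_G(t)\le\exp^{(r)}(Ct^{-s/2})$ for all $0<t\le1$.*

*Proof of Lemma 3:*
By Lemma 1(i),

$$\sum_{v\in\mathcal V}\frac1{1+t|v|}\le1+\int_0^\infty\frac{C\sqrt u\;t}{(1+tu)^2}\,du\le Ct^{-1/2}.$$

Consequently

$$\sum_{\mathbf v\in\mathcal V^s}w(\mathbf v)\le Ct^{-s/2},\tag{4}$$

which settles the case $r=0$.

For $r\ge1$ we use induction on the construction. Rule (H4) merges orbits and cannot increase $W$. Under (H2), $W_G=W_{G_1}W_{G_2}$. Each factor obeys the asserted bound for $G$, and since $r\ge1$, the square of that bound is absorbed by increasing $C$.

Under (H3), an orbit of $G=H\wr S_\infty$ is a finite multiset of nonzero $H$-orbits. Therefore

$$\log W_G(t)=\sum_{o\ne0}\log\frac1{1-w(o)},\tag{5}$$

where the sum is over $H$-orbits. Each of these has $w(o)\le1/(1+t)$, so (5) is at most $(1+1/t)W_H(t)$. If $r\ge2$, this is at most $\exp^{(r-1)}(Ct^{-s/2})$ after increasing $C$.

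If $r=1$, then $H$ acts on $s$ symbols, and we enlarge the sum in (5) to all nonzero $\mathbf v\in\mathcal V^s$. Write $M=\sum_i|v_i|\ge1$, so that $w(\mathbf v)\le1/(1+tM)$. A term with $tM>1$ is at most $2w(\mathbf v)$, and these terms are covered by (4). For $k\ge0$, a term with $2^{-k-1}<tM\le2^{-k}$ is at most $k+2$. By Lemma 1(i) there are at most $C(2^{-k}/t)^{s/2}$ such terms. Summing over $k$ gives $\log W_G(t)\le Ct^{-s/2}$. □

For $r=1$, choose $t=n^{-2/(s+2)}$. For $r\ge2$, choose $t$ so that the quantity $Ct^{-s/2}$ in Lemma 3 equals $\log^{(r-1)}\sqrt n$, which makes $\log W_G(t)\le\sqrt n$. In both cases, for large $n$,

$$\inf_{0<t\le1}\{tn+\log W_G(t)\}\le C\rho_{r,s}(n).\tag{6}$$

### B The Lower Bound

Call a random vector $\Lambda=(\Lambda_x)_{x\in\mathcal A}$ *$m$-admissible* if its entries are squares of integers, their sum is at most $m$, and they vanish outside a fixed set of at most $m$ symbols. Such a vector takes at most $4^m$ values. Given $\Lambda$, draw independent counts $N_x\sim\mathrm{Poi}(\Lambda_x)$, and let $\Phi$ be their $G$-orbit. Define

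$$I_G(m)=\sup\{I(\Lambda;\Phi):\Lambda\text{ is }m\text{-admissible}\}.$$

This is nondecreasing in the real parameter $m$.

**Lemma 4** *For every $G$ and $q$, and all large $n$,*

$$\bar R_n(G,q)\ge I_{G^{[q]}}\!\left(\tfrac12\lfloor n/q\rfloor\right)-C\log n.$$

*Proof of Lemma 4:*
Let $2m=\lfloor n/q\rfloor$, and let $\Lambda$ be $m$-admissible on $\mathcal A\times[q]$. Consider the source whose states cycle through $1,\ldots,q$, with $p_j$ proportional to $\Lambda_{(\cdot,j)}$. If that vector is zero, take any fixed $p_j$.

Given $\Lambda$, draw $T_j\sim\mathrm{Poi}(\sum_x\Lambda_{(x,j)})$, independently of each other and of the source output. Count the symbols among the first $T_j$ emissions from each state $j$. These counts are independent Poisson variables with means $\Lambda_{(x,j)}$, so their orbit can serve as $\Phi$.

Let $T'=(T_1,\ldots,T_q)$ if every $T_j\le2m$, and $T'=*$ otherwise. Chebyshev's inequality for $\sum_jT_j$ gives $\Pr\{T'=*\}\le1/m$. When $T'\ne*$, the pair $(Z^n,T')$ determines $\Phi$. Hence

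$$\begin{aligned}I(\Lambda;\Phi)&\le I(\Lambda;Z^n)+H(T')+I(\Lambda;\Phi|Z^n,T')\\&\le\bar R_n(G,q)+C\log n+\tfrac1m\log4^m.\qquad\square\end{aligned}$$

**Lemma 5** *Let $G$ have type $(r,s)$, and let $m$ be large. If $r=0$, then $I_G(m)\ge\frac s2\log m-C$. If $r\ge1$, then $I_G(m)\ge c\rho_{r,s}(m)$.*

*Proof of Lemma 5:*
For $r=0$, take $\Lambda_x=a_x^2$, with the $a_x$ independent and uniform on $\{1,\ldots,\lfloor\sqrt{m/s}\rfloor\}$. Then

$$\mathbb E(\sqrt{N_x}-a_x)^2\le\mathbb E\frac{(N_x-a_x^2)^2}{a_x^2}=1.$$

The integer $a_x-\lfloor\sqrt{N_x}\rfloor$ has mean absolute value at most $2$, so $H(a_x|N_x)\le C$. Passing from the counts to their orbit loses at most $\log s!$. This proves the first statement.

For $r\ge1$ we again use induction on the construction. Under (H2), use only the factor of larger type. Under (H4), a $G$-orbit is a union of at most $[G:H]$ orbits of the subgroup $H$, so $I_G\ge I_H-\log[G:H]$.

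Under (H3), let $G=H\wr S_\infty$. Place independent copies of a $b$-admissible vector on $k$ copies of the alphabet of $H$. The $G$-orbit of the counts determines the list of the $k$ separate $H$-orbits up to at most $k!$ orderings. Therefore

$$I_G(kb)\ge k\,\bigl(I_H(b)-\log k\bigr).\tag{7}$$

If $r=1$, take $k=\lfloor\varepsilon m^{s/(s+2)}\rfloor$ and $b=m/k$. For small fixed $\varepsilon$,

$$I_H(b)-\log k\ge\left(1+\tfrac s2\right)\log\tfrac1\varepsilon-C\ge1,$$

so $I_G(m)\ge k$.

If $r\ge2$, take $b=K(\log m)(\log^{(r-1)}m)^{2/s}$ and $k=\lfloor m/b\rfloor$. The ratio $\rho_{r-1,s}(b)/\log m$ equals $K^{s/(s+2)}$ when $r=2$, and tends to $K$ when $r\ge3$. For large fixed $K$ we thus have $I_H(b)\ge2\log m$. Then (7) gives $I_G(m)\ge k\log m\ge c\rho_{r,s}(m)$. □

*Proof of Theorem 1:*
The group $G^{[q]}$ has type $(r,qs)$. Lemma 2 and (6) give $\hat R_n(G,q)\le C\rho_{r,qs}(n)$. Lemmas 4 and 5 give $\bar R_n(G,q)\ge c\rho_{r,qs}(n)$. Combine these with (1). □

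**Example 3** *Suppose every word has a singular and a plural form, and we record both the pattern of the words and which form was used. The type is $(1,2)$, so the i.i.d. redundancy has order $\sqrt n$. If words are further grouped by stem, the type is $(2,2)$ and the order is $n/\log n$. Grouping the stems by topic raises it to $n/\log\log n$.*

## 4 The Non-Hierarchical Case

We now show that the groups of Section 3 are the only ones that permit a uniformly vanishing per-symbol redundancy.

**Theorem 2** *If $G$ is not hierarchical, there is $c>0$ such that $\bar R_n(G,q)\ge cn$ for all $q$ and all large $n$.*

A group is *oligomorphic* if it has finitely many orbits on each $\mathcal A^n$. For such a group, let $\mathcal M$ be the structure on $\mathcal A$ whose relations are all the $G$-invariant relations. Its automorphism group is $G$. It is also *$\omega$-categorical*, meaning that every countable model of its theory is isomorphic to it [6].

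A formula $\varphi(\bar x,\bar y)$ has the *order property* if some model contains infinite sequences of tuples with $\varphi(\bar a_i,\bar b_j)\iff i\le j$. A theory is *stable* if no formula has this property. It is *monadically stable* if every expansion by unary predicates is stable. We use three known theorems.

- **(F1)** A countable $\omega$-categorical structure is monadically stable if and only if its automorphism group is hierarchical. This is Lachlan's classification [10], in the form given by Bodor [4, Theorem 1.2 and the preceding paragraph].
- **(F2)** In an unstable theory, some formula $\varphi(x,y)$ with parameters, where $x$ and $y$ are single variables, has the order property (Simon [15]).
- **(F3)** Suppose a countable theory is stable but not monadically stable. Then some model has disjoint infinite sets $A,B,C$ and a formula $\psi(x,y,z)$ with parameters whose restriction to $A\times B\times C$ is the graph of a bijection $A\times B\to C$. This is due to Baldwin and Shelah [3, Lemma 4.2.6]; see [5, Section 2] for this formulation.

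Let $G_F$ denote the subgroup that fixes each symbol of $F$.

**Claim 1** *Let $G$ be oligomorphic and not hierarchical. Then there are a finite set $F$, a $G_F$-invariant relation $R$, and distinct symbols outside $F$, forming one of the following infinite configurations.*

*(Order) Symbols $a_i,b_i$ with $R(a_i,b_j)\iff i\le j$.*

*(Grid) Symbols $a_i,b_j,c_{ij}$ with $R(a_i,b_j,c_{i'j'})\iff(i,j)=(i',j')$.*

*Proof of Claim 1:*
By (F1), either (F2) or (F3) applies. Countably many witnesses and the finitely many parameters lie in a countable elementary submodel, which is isomorphic to $\mathcal M$. So we may take them in $\mathcal A$. Let $F$ be the set of parameters and $R$ the relation defined by the formula.

In the order case the $a_i$ are distinct, and so are the $b_i$. A subsequence therefore makes all of them distinct and outside $F$. In the grid case, delete the finitely many rows and columns that involve a symbol of $F$. □

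The idea is now to store one bit in the probability of each of many symbols, and to use $R$ to tell which symbol is which. A constant fraction of the symbols will be missed or misread. We show that repairing these errors costs less information than was stored.

**Claim 2** *If $G$ is oligomorphic and not hierarchical, then $I_G(m)\ge cm$ for all large $m$.*

*Proof of Claim 2:*
Let $k$ be a large square. We define $k$ indices $\alpha$, each with a symbol called its *carrier* and a set $D_\alpha$, and we define a reference set $F'$.

- In the order case, the indices are $i\in[k]$. The carrier is $a_i$, and $D_i=F\cup\{a_i,b_i\}$. Put $F'=F$.
- In the grid case, the indices are $(i,j)\in[\sqrt k]^2$. The carrier is $c_{ij}$, and $D_{ij}=F\cup\{a_i,b_j,c_{ij}\}$. Put $F'=F\cup\{a_i,b_i:i\le\sqrt k\}$.

Let $B=\bigcup_\alpha D_\alpha$. Then $|B|\le3k$ and $|F'|=O(\sqrt k)$.

Fix a large integer $L$, and let the $U_\alpha$ be independent and uniform on $\{1,2\}$. Set $\Lambda_x=(LU_\alpha)^2$ at the carrier of $\alpha$, $\Lambda_x=9L^2$ at the other symbols of $B$, and $\Lambda_x=0$ elsewhere. This vector is $27L^2k$-admissible.

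Call $x\in B$ *good* if $|N_x-\Lambda_x|<L^2$. A good symbol is observed, and its count determines its intensity. By Chebyshev's inequality, a symbol fails to be good with probability at most $9/L^2$.

Let $J$ be the set of indices $\alpha$ for which every symbol of $D_\alpha$ is good, and let $B'=\bigcup_{\alpha\in J}D_\alpha$. Put $\delta=9(|F|+3)/L^2$, which we may assume is at most $1/2$. Then

$$\Pr\{\alpha\notin J\}\le\delta,\qquad\Pr\{x\notin B'\}\le\delta\quad(x\in B).\tag{8}$$

In each orbit of count vectors, fix a representative and an ordering of its support. Map the representative to the actual count vector by an element of $G$, chosen by a fixed rule. This lists the observed symbols as $y_1,\ldots,y_K$, with $K\le|B|$. The orbit $\Phi$ determines the counts of the entries of this list, and the $G$-orbit of the list. If all symbols of $F$ occur and their positions are known, then the $G_F$-orbit of the list is known. In that case $R$ can be evaluated on the entries.

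Let the side information $\Sigma$ consist of:

1. the set $J$, and $U_\alpha$ for every $\alpha\notin J$;
2. the set of positions $i$ with $y_i\notin B'$;
3. the position of each symbol of $F'$, or the fact that it is absent.

Item 2 is a binary vector of length $|B|$ with expected weight at most $\delta|B|$. Writing $h$ for the binary entropy function, (8) and concavity give

$$H(\Sigma)\le k\bigl(h(\delta)+\delta\log2\bigr)+3k\,h(\delta)+O(\sqrt k\log k).\tag{9}$$

We show that $(\Phi,\Sigma)$ determines every $U_\alpha$. If $J$ is empty, item 1 suffices. Otherwise $F\subseteq B'$, so item 3 lets us evaluate $R$. Item 2 identifies the entries that lie in $B'$, and all of these are good. Their counts reveal which of them are carriers and what values they carry. They include exactly the carriers of the indices in $J$. It remains to find the index of each such carrier $y$.

- In the grid case, the index is the unique $(i,j)\in J$ with $R(a_i,b_j,y)$. Item 3 locates $a_i$ and $b_j$.
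- In the order case, the non-carriers in $B'\setminus F$ are the $b_j$ with $j\in J$. The carrier $a_i$ is related to exactly $|\{j\in J:j\ge i\}|$ of them, and this number determines $i\in J$.

Thus $I(\Lambda;\Phi)\ge k\log2-H(\Sigma)$. By (9), this is at least $k/2$ for a large fixed $L$ and all large squares $k$. Monotonicity of $I_G$ completes the proof. □

*Proof of Theorem 2:*
Every i.i.d. source is a $q$-state source, so we may take $q=1$. If $G$ is oligomorphic, combine Claim 2 with Lemma 4.

Otherwise, for some $k$ there are infinitely many orbits of $k$-element sets. Choose $B_1,\ldots,B_M$ in distinct orbits. Let $U$ be uniform on $[M]$, and let the source be uniform on $B_U$. The first $k$ symbols are distinct with probability $k!/k^k\ge e^{-k}$, independently of $U$, and then the pattern reveals $U$. So $\bar R_n\ge e^{-k}\log M$ for $n\ge k$. Since $M$ is arbitrary, $\bar R_n=\infty$. □

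## 5 Growth Rates for Arbitrary Groups

The preceding results combine into one formula. Let $\Gamma_G(n)$ be the number of $G$-orbits on

$$\Bigl\{a\in\mathbb N^{\mathcal A}:\ \sum_xa_x^2\le n\Bigr\}.$$

**Theorem 3** *For every permutation group $G$ of a countably infinite alphabet and every $q\ge1$,*

$$\hat R_n(G,q)\asymp\log\Gamma_{G^{[q]}}(n),$$

*where both sides are infinite for large $n$ if $G$ is not oligomorphic. Whenever the right side is $O(n)$, the same formula holds for $\bar R_n(G,q)$.*

*Proof of Theorem 3:*
Write $\Gamma=\Gamma_{G^{[q]}}$. In the definition of $I_G$, the law of $\Phi$ depends only on the orbit of $\Lambda$. So for every group,

$$I_G(n)\le\log\Gamma_G(n).\tag{10}$$

Suppose $G$ has type $(r,s)$. Lemma 5 and (10), applied to $G^{[q]}$, give $\log\Gamma(n)\ge c\rho_{r,qs}(n)$. For the reverse bound, replace each entry $j$ of a vector $a$ by a fixed label of size $j^2$. This maps distinct orbits to distinct orbits, each of weight at least $e^{-tn}$. Hence $\Gamma(n)\le e^{tn}W_{G^{[q]}}(t)$, and (6) gives $\log\Gamma(n)\le C\rho_{r,qs}(n)$. Theorem 1 finishes this case.

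Suppose $G$ is oligomorphic and not hierarchical. Let $f(n)$ be the number of orbits of nonempty sets of at most $n$ symbols. The nonzero vectors in $\mathbb N^{\mathcal A\times[q]}$ with sum at most $n$ form at most $2^{(q+1)n}f(n)$ orbits. With (2) and (3), this shows that $\hat R_n(G,q)$ and $\log\Gamma(n)$ are both at most $\log f(n)+Cn$.

Conversely, $\Gamma(n)\ge f(n)$. Also, the uniform source on a set of at most $n$ symbols displays the whole set with probability at least $e^{-n}$. Different orbits of sets give disjoint sets of patterns, so $\hat R_n(G,q)\ge\log f(n)-n$. Therefore

$$|\hat R_n(G,q)-\log\Gamma(n)|\le Cn.$$

Both quantities are at least $cn$, by Theorem 2, Claim 2, (10) and $\Gamma\ge\Gamma_G$. So they have the same order. If that order is $n$, Theorem 2 gives $\bar R_n\asymp n$ as well.

If $G$ is not oligomorphic, then $f(n)=\infty$ for large $n$, and the redundancies are infinite by the proof of Theorem 2. □

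**Example 4** *For the ordinary pattern, $\Gamma_G(n)$ counts the partitions into squares of the integers up to $n$. For the order-preserving permutations of $\mathbb Q$, as in Example 2, it counts their ordered decompositions into squares. The latter number grows exponentially, so both redundancies have order $n$.*

## 6 Markov Processes over Infinite Alphabets

So far the memory of the source has been a finite hidden state. We now let the alphabet itself be the state space, and return to ordinary patterns, as in [7]. Bounded depth is again the dividing line.

Let $\mathcal C$ be a family of countable undirected graphs, with loops allowed and with at least one edge among them. Consider all Markov chains, with any initial law, that move along the edges of some graph in $\mathcal C$. Let $\bar R_n(\mathcal C)$ and $\hat R_n(\mathcal C)$ be the redundancies of their ordinary patterns.

**Theorem 4** *If the simple paths in the graphs of $\mathcal C$ have bounded length, then $\hat R_n(\mathcal C)=o(n)$. Otherwise $\bar R_n(\mathcal C)\ge cn$ for all large $n$, with an absolute constant $c>0$.*

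*Proof of Theorem 4:*
Suppose no path has more than $\ell$ vertices. Associate with a pattern the directed multigraph of its transitions, with the initial vertex marked. Patterns with isomorphic marked multigraphs have equal probability under every chain. By (1), $\exp\hat R_n(\mathcal C)$ is at most the number of isomorphism classes that occur.

Take a depth-first search tree of the underlying undirected graph, rooted at the initial vertex. It has at most $\ell$ levels, and every edge joins a vertex to itself or to an ancestor. Label each vertex by its number of loops, its numbers of transitions to and from each successive ancestor, and the indicator of being the root. The labels are nonzero vectors in $\mathbb N^{2\ell}$ whose entries total $n$. The labeled unordered tree determines the isomorphism class.

Write $|\tau|$ for the total of a labeled tree $\tau$. For $t>0$, let $Y_j=\sum_\tau e^{-t|\tau|}$, summed over trees with nonzero labels and at most $j$ levels. A tree consists of a root label and a multiset of subtrees. As in (5),

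$$Y_1\le(1-e^{-t})^{-2\ell},\qquad Y_{j+1}\le Y_1\exp\frac{Y_j}{1-e^{-t}}.$$

So $Y_\ell$ is finite, and $\hat R_n(\mathcal C)\le tn+\log Y_\ell$. Since $t$ is arbitrary, $\hat R_n(\mathcal C)=o(n)$.

Now suppose the path lengths are unbounded, and take a path with vertices $0,1,\ldots,n$. Start the chain at $0$ and reflect it at the two ends. At an interior vertex $i$, let it move right with probability $U_i$ and left otherwise, where the $U_i$ are independent and uniform on $\{2/3,1\}$. The pattern determines the walk.

Let $E_i$ be the direction of the first departure from $i$. The pairs $(U_i,E_i)$ are i.i.d., with $\iota=I(U_i;E_i)>0$. The expected passage times $\tau_i$ from $i$ to $i+1$ satisfy $\tau_0=1$ and $\tau_i\le\frac32+\frac12\tau_{i-1}$, so $\tau_i\le3$. For $k<n$, the walk therefore fails to reach $k+1$ by time $n$ with probability at most $3(k+1)/n$. If it does reach $k+1$, the pattern reveals $E^k$. Hence

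$$I(U;Z^n)\ge I(U;E^k)-H(E^k|Z^n)\ge k\iota-\frac{3k(k+1)}n.$$

Take $k=\lfloor\iota n/7\rfloor$ and apply (1). □

## 7 Conclusion

We have determined which online notions of pattern can be compressed with uniformly vanishing per-symbol redundancy over an infinite alphabet. For i.i.d. and hidden Markov sources they are exactly the hierarchical ones. The depth and cell size of the hierarchy, together with the number of states, fix the order of the redundancy. A count of lattice orbits gives the order of the worst-case redundancy for every group. For ordinary patterns of Markov chains on undirected graphs, the corresponding condition is bounded path length. We have not determined leading constants or the computational cost of the codes.

## A Proof of Proposition 1

Orbit relations clearly satisfy (P1)–(P3). Conversely, let $G$ be the group of all permutations that map every string to an equivalent string. It is closed, and each of its orbits lies in one class.

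Suppose $x^n\sim y^n$. Apply (P3) alternately on the two sides. This extends the strings to infinite sequences, each containing every symbol, whose prefixes of equal length are equivalent. By (P1), the map $x_i\mapsto y_i$ is a well-defined permutation. By (P2), it belongs to $G$. So $x^n$ and $y^n$ lie in one orbit. □

Finally, suppose $\mathcal A$ is an uncountable measurable space, and $G$ has finitely many orbits on each $\mathcal A^n$, all measurable. By repeatedly adding symbols, we can find a countable $\mathcal A_0\subseteq\mathcal A$ such that for every string $x^n$ over $\mathcal A_0$ and every $x\in\mathcal A$, some $y\in\mathcal A_0$ has $x^ny\sim x^nx$. The strings over $\mathcal A_0$ then meet every orbit and satisfy (P1)–(P3).

Every finitely supported source can be moved into $\mathcal A_0$ by an element of $G$. For a general source, replace each $p_j$ by the empirical distribution of a large sample. By the law of large numbers for V-statistics, the resulting pattern laws converge to the original one. The two classes of pattern laws thus have the same closure, and hence the same redundancies. Theorems 1–3 therefore apply through the group that Proposition 1 associates with $\mathcal A_0$.

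## References

[1] J. Acharya, H. Das, and A. Orlitsky, "Tight bounds on profile redundancy and distinguishability," *Advances in Neural Information Processing Systems*, 2012.

[2] J. Acharya, H. Das, A. Jafarpour, A. Orlitsky, and A. T. Suresh, "Tight bounds for universal compression of large alphabets," *Proc. IEEE Int. Symp. Inform. Theory*, 2013.

[3] J. T. Baldwin and S. Shelah, "Second-order quantifiers and the complexity of theories," *Notre Dame J. Formal Logic*, vol. 26, 1985.

[4] B. Bodor, "Classification of ω-categorical monadically stable structures," *J. Symbolic Logic*, 2024. arXiv:2011.08793.

[5] S. Braunfeld, "Monadic stability and growth rates of ω-categorical structures," *Proc. London Math. Soc.*, 2022. arXiv:1910.04380.

[6] P. J. Cameron, *Oligomorphic Permutation Groups*, Cambridge University Press, 1990.

[7] A. K. Dhulipala and A. Orlitsky, "Universal compression of Markov and related sources over arbitrary alphabets," *IEEE Trans. Inform. Theory*, vol. 52, 2006.

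[8] G. M. Gemelos and T. Weissman, "On the entropy rate of pattern processes," *IEEE Trans. Inform. Theory*, vol. 52, 2006. arXiv:cs/0504046.

[9] J. C. Kieffer, "A unified approach to weak universal source coding," *IEEE Trans. Inform. Theory*, vol. 24, 1978.

[10] A. H. Lachlan, "ℵ₀-categorical tree-decomposable structures," *J. Symbolic Logic*, vol. 57, 1992.

[11] A. Orlitsky, N. P. Santhanam, K. Viswanathan, and J. Zhang, "Limit results on pattern entropy," *IEEE Trans. Inform. Theory*, vol. 52, 2006.

[12] A. Orlitsky, N. P. Santhanam, and J. Zhang, "Universal compression of memoryless sources over unknown alphabets," *IEEE Trans. Inform. Theory*, vol. 50, 2004.

[13] G. I. Shamir, "Universal lossless compression with unknown alphabets: the average case," *IEEE Trans. Inform. Theory*, vol. 52, 2006.

[14] Yu. M. Shtarkov, "Universal sequential coding of single messages," *Problems of Information Transmission*, vol. 23, 1987.

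[15] P. Simon, "A note on NIP and stability in one variable," arXiv:2103.15799, 2021.

[16] X. Yang and A. R. Barron, "Large alphabet compression and predictive distributions through Poissonization and tilting," arXiv:1401.3760, 2014.
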